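\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand\eps{\varepsilon}
\newcommand\eul{\mathrm e}
\newcommand\pr{\mathbb P}
\newcommand\Erw{\mathbb E}
\newcommand\G{\boldsymbol G}
\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cP{\mathcal P}
\newcommand\mad{m_{\mathrm{ad}}}
\newcommand\minf{m_{\mathrm{inf}}}
\newcommand\mMT{m_{\mathrm{MT}}}
\newcommand\mtwo{m_{\mathrm{two}}}
\newcommand\whp{w.h.p.}
\newcommand\wop{w.o.p.}

\begin{document}

\title{Optimal group testing below the threshold}
\author{Claude}
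\date{Autonomous unpublished manuscript}

\begin{abstract}
Group testing asks us to find $k\sim n^\theta$ infected individuals among $n$ by testing pools.
Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick found the threshold $\minf$ below which every non-adaptive design succeeds with probability $o(1)$.
We determine the optimal success probability below $\minf$, including the leading constant of its logarithm, for every number $m\leq(1-\eps)\minf$ of tests outside two transition windows.
There are three phases, and in each of them a polynomial time algorithm is optimal.
Between the counting bound and $\minf$ we also find the optimal trade-off between success probability and list size.
In addition, we determine the threshold of two-stage group testing for all $n^{\Omega(1)}\leq k=o(n)$.
It matches the counting bound if and only if $n/k\geq(\ln n)^{1/\ln2-o(1)}$.
\hfill{\em MSc: 05C80, 60F10, 68P30}
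\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
A sharp threshold for an inference problem tells us how many queries it takes to learn a hidden object.
It does not tell us what a smaller budget can buy.
How likely is the best guess to be right, and how much information is still missing?

We study these questions for group testing~\cite{AJS}.
A uniformly random set $S$ of $k$ out of $n$ individuals is infected.
A test is applied to a group of individuals and reports whether the group meets $S$.
Since $m$ tests have at most $2^m$ outcomes, no scheme, adaptive or not, finds $S$ with probability greater than
\begin{equation}\label{eqcount}
2^m\binom nk^{-1}\leq2^{m-\mad},\qquad\text{where}\qquad\mad=\frac{k\ln(n/k)}{\ln2}.
\end{equation}
This is the counting bound~\cite{BJA}.
For non-adaptive testing, where all groups are fixed in advance, and $k=\lceil n^\theta\rceil$ with $0<\theta<1$, Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick~\cite{opt} located the threshold at
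\begin{equation*}
\minf=\max\Big\{\mad,\frac{k\ln k}{\ln^22}\Big\}.
\end{equation*}
With $(1+\eps)\minf$ tests an efficient algorithm finds $S$ with high probability (`\whp'), whereas with $(1-\eps)\minf$ tests every scheme succeeds with probability $o(1)$.
Our main result replaces this $o(1)$ by the optimal rate of decay.
We then use its proof to quantify the benefit of further test stages.

\subsection{Non-adaptive group testing}
Let $\cP(m)$ be the maximum, over all non-adaptive designs with $m$ tests and all inference procedures, of the probability of returning $S$.
Throughout the paper let
\begin{equation}\label{eqpar}
L=\frac{m\ln^22}k,\qquad q=\eul^{-L},\qquad\lambda_0=qk,\qquad\lambda_1=qm\ln2,\qquad\rho_0=\frac nk,\qquad\rho_1=\frac{qn}k.
\end{equation}

\begin{theorem}\label{thm_main}
Fix $0<\theta<1$ and $\eps>0$, and let $k=\lceil n^\theta\rceil$ and $m\leq(1-\eps)\minf$. Then
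\begin{equation*}
-\ln\cP(m)\sim\begin{cases}
(\mad-m)\ln2&\text{if }m\leq(1-\eps)\mad,\\
m\ln2\cdot\exp(-m\ln^22/k)&\text{if }m\geq(1+\eps)\mad\text{ and }\rho_1\to\infty,\\
k\cdot\exp(-m\ln^22/k)&\text{if }\rho_1=o(1/\ln n).
\end{cases}
\end{equation*}
In each case there are a randomised test design and a randomised polynomial time algorithm whose success probability obeys the same formula.
\end{theorem}

The second and third expressions equal $\lambda_1$ and $\lambda_0$.
The boundary between these two phases lies at
\begin{equation*}
\mMT=\frac{k\ln(n/k)}{\ln^22},
\end{equation*}
a quantity known from the work of M\'ezard and Toninelli on two-stage testing~\cite{MT}.
Indeed, $\rho_1\to\infty$ means that $m\leq\mMT-\omega(k)$, and $\rho_1=o(1/\ln n)$ means that $m\geq\mMT+k\ln\ln n/\ln^22+\omega(k)$.
The second phase occurs for $\theta>\ln2/(1+\ln2)$ and the third for $\theta>1/2$.

The two phases have different combinatorial causes.
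Call a test {\em private} to one of its members $x$ if it contains no infected individual other than $x$, and call $x$ {\em disguised} if it has no private test.
Above $\mMT$ inference is hampered by about $\lambda_0$ disguised infected individuals.
Below $\mMT$ a typical positive test contains $\Theta(\rho_1)$ disguised healthy individuals, and so a single private test no longer identifies its owner.
The obstacle then consists of about $\lambda_1$ infected individuals with exactly one private test.

The next theorem shows that an optimal design behaves as if the number of these individuals were Poisson.
Let $\cP(m,\Lambda)$ be the optimal success probability if the inference procedure may return a list of at most $\Lambda$ sets, one of which has to be $S$.
Let $h(\beta)=1-\beta+\beta\ln\beta$.

\begin{theorem}\label{thm_list}
Fix $0<\theta<1$ and $\eps>0$, and let $k=\lceil n^\theta\rceil$ and $(1+\eps)\mad\leq m\leq(1-\eps)\minf$.
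Suppose that either $j=1$ and $m\leq(1-\eps)\mMT$, or $j=0$ and $m\geq(1+\eps)\mMT$.
Then
\begin{equation*}
-\ln\cP\big(m,\rho_j^{\beta\lambda_j}\big)\sim h(\beta)\lambda_j\quad\text{for fixed }0<\beta<1,\qquad
\cP\big(m,\rho_j^{\beta\lambda_j}\big)\to1\quad\text{for fixed }\beta>1.
\end{equation*}
\end{theorem}

\noindent
Thus, the best design leaves $(1+o(1))\lambda_j\log_2\rho_j$ bits of information about $S$ missing.

\subsection{Adaptive group testing}
By \cite[Theorem~1.3]{opt} two stages suffice to meet the counting bound when $k=\lceil n^\theta\rceil$.
We can now say how large the second stage has to be.

\begin{corollary}\label{cor_second}
Fix $0<\theta<1$ and $\eps>0$, and let $k=\lceil n^\theta\rceil$ and $(1+\eps)\mad\leq m\leq(1-\eps)\minf$.
After an optimal first stage of $m$ tests, the number of further tests required to find $S$ \whp\ is $k^{1-m/\minf+o(1)}$.
The lower bound holds for any number of further stages.
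The upper bound is attained in polynomial time with one further stage.
\end{corollary}

Our estimates remain valid when $k$ is almost linear in $n$.
There two stages cease to be enough.
Let
\begin{equation*}
\mtwo=\max\Big\{\mad,\ \frac{k\min\{\ln(n/k),\ln\ln n\}}{\ln^22}\Big\}.
\end{equation*}

\begin{theorem}\label{thm_two}
Fix $0<\eps<1$ and let $n^{\Omega(1)}\leq k=o(n)$.
Every two-stage scheme with at most $(1-\eps)\mtwo$ tests finds $S$ with probability $o(1)$.
Conversely, $S$ can be found \whp\ in polynomial time with $(1+\eps)\mtwo$ tests in two stages, and with $(1+\eps)\mad$ tests in three stages.
\end{theorem}

\subsection{Discussion}
The closest prior work is~\cite{opt}, together with its extension to all $k$ by Bay, Price and Scarlett~\cite{BPS}.
The lower bounds of these papers build on a positive correlation argument of M\'ezard and Toninelli~\cite{MT} and Aldridge~\cite{Ald}, which shows that an average individual is disguised with probability at least about $q$.
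To gain independence they pass to a polynomially small fraction of the population, and they neglect events of polynomially small probability.
This suffices for the threshold but not for Theorem~\ref{thm_main}, where we have to rule out designs that gain by making disguised individuals appear in clusters.
Our main technical contribution is a stability argument to this effect.
We show that a design either has far more disguised individuals than the correlation bound predicts, or it has at least the predicted number of {\em isolated} ones.

Upper bounds of the type \eqref{eqcount} go back to~\cite{BJA,Joh}, so in the first phase of Theorem~\ref{thm_main} only the algorithm needs an argument.
There we ignore part of the population, as in~\cite{TAS}.
Scarlett and Cevher~\cite{SC} and McMorrow and Scarlett~\cite{MS} study different relaxations of exact recovery, in which one returns a single superset or subset of $S$.
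For two-stage schemes that never err, \cite{MT} gives the lower bound $(1-o(1))\mMT$ under independent infections; see~\cite{Ald2} for linear $k$.
Scarlett~\cite{Sca} showed that a vanishing error probability brings this down to $\mad$ for $k=\Theta(n^\theta)$.
Theorem~\ref{thm_two} shows where this advantage disappears.

We borrow several ideas.
The lower bound uses the dilution step of~\cite{opt}, a greedy procedure in the spirit of Kleitman and Winston~\cite{KW}, and a resampling step in the spirit of Moser and Tardos~\cite{MoT}.
The spatially coupled design, the weighted scores, the expansion property and the clean-up phase of Section~\ref{sec_alg} are adapted from the {\tt SPIV} algorithm of~\cite{opt}; see also~\cite{noisy}.
We analyse them afresh because we can only afford to waste $o(k)$ tests, and because we need to control events of probability $\exp(-\lambda_j)$.

Two windows remain open.
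We do not determine the asymptotics of $\ln\cP(m)$ for $m\sim\mad$.
Moreover, between the second and the third phase, a window of about $k\ln\ln n/\ln^22$ tests, our proofs only give $(1-o(1))\lambda_0\leq-\ln\cP(m)\leq(1+o(1))\lambda_1$.

\subsection{Organisation}
Section~\ref{sec_pre} lists the tools that we use.
Section~\ref{sec_lower} proves the impossibility parts of Theorems~\ref{thm_main} and~\ref{thm_list}, and Section~\ref{sec_alg} their positive parts.
Section~\ref{sec_ad} contains the proofs of Corollary~\ref{cor_second} and Theorem~\ref{thm_two}.

\section{Preliminaries}\label{sec_pre}

A test design is a bipartite graph between a set $V$ of individuals and a set of tests.
We write $\partial v$ for the neighbourhood of a vertex and $\partial U=\bigcup_{v\in U}\partial v$, so that $\partial S$ is the set of positive tests.
Distances refer to this graph.
A randomised scheme is a mixture of deterministic ones, so in impossibility proofs we only consider deterministic schemes.
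A {\em $p$-random} subset $S_p$ contains each element independently with probability $p$.

We use the Chernoff--Hoeffding bounds for sums of independent variables and for hypergeometric variables.
We also use McDiarmid's inequality~\cite{McD}: a function of $r$ independent variables, each of which can change it by at most $c$, deviates from its mean by $u$ or more with probability at most $2\exp(-2u^2/(rc^2))$.
Calculus shows that
\begin{equation}\label{eqphi}
\varphi(z)=\ln(z)\ln(1-z)\qquad\text{satisfies}\qquad\ln^22-\varphi(z)=\Theta\big((z-1/2)^2\big)\qquad\text{uniformly on }(0,1).
\end{equation}

\begin{lemma}[Harris~\cite{Har}]
Non-negative functions $f_i$ of $S_p$ that are all increasing or all decreasing satisfy $\Erw\prod_if_i\geq\prod_i\Erw f_i$.
If $f$ is increasing and $g$ is decreasing, then $\Erw[fg]\leq\Erw f\,\Erw g$.
\end{lemma}

\begin{lemma}[Suen's inequality~\cite{Jan}]\label{lem_suen}
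Let $(J_i)_i$ be indicator variables indexed by the vertices of a finite graph, such that any two disjoint subfamilies with no edge between them are independent.
With $\delta=\max_i\sum_{i'\sim i}\Erw J_{i'}$ we have
\begin{equation*}
\pr\Big[\sum_iJ_i=0\Big]\leq\exp\Big(-\sum_i\Erw J_i+\eul^{2\delta}\sum_{\{i,i'\}:\,i\sim i'}\Erw[J_iJ_{i'}]\Big).
\end{equation*}
\end{lemma}

\begin{theorem}[\cite{BPS}]\label{thm_BPS}
For fixed $\eps>0$ and $k\leq n/2$, every non-adaptive scheme with at most $(1-\eps)\min\{\minf,n\}$ tests finds $S$ with probability $o(1)$ as $n\to\infty$.
\end{theorem}

Finally, let $\cE$ be a decreasing family of sets.
The probability that a uniformly random $i$-set lies in $\cE$ decreases with $i$, and $k$ is a median of $|S_{k/n}|$.
Hence, for every $p$,
\begin{equation}\label{eqprior}
\pr[S_p\in\cE]-\pr[|S_p|<k]\leq\pr[S\in\cE]\leq2\,\pr[S_{k/n}\in\cE].
\end{equation}

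\section{The information theoretic lower bound}\label{sec_lower}

In this section we only assume that
\begin{equation}\label{eqass}
L\to\infty,\qquad k\leq n/L^3,\qquad kq\to\infty.
\end{equation}
All estimates are uniform in the test design.
Note that $\lambda_j=kq(L/\ln2)^j$.

\subsection{Outline}
For $j\in\{0,1\}$ call a set $U\subset S$ {\em $j$-redundant} if
\begin{equation*}
|\partial S\setminus\partial(S\setminus U')|\leq j|U'|\qquad\text{for all }U'\subset U.
\end{equation*}
Let $R_j=R_j(S)$ be the largest size of such a set.
This is an increasing function of $S$.
Every member of a $j$-redundant set has at most $j$ private tests.
Conversely, infected individuals with at most $j$ private tests each, no two of which share a test, form a $j$-redundant set.

\begin{fact}\label{fact_count}
For $1\leq r\leq k$, a list of at most $\Lambda$ sets computed from the test results contains $S$ with probability at most
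\begin{equation*}
\pr[R_j<r]+\Lambda\Big(\frac{2k}n\Big)^r\Big(\frac{\eul m}r\Big)^{jr}.
\end{equation*}
\end{fact}
\begin{proof}
If $R_j\geq r$, then $\partial S$ consists of the tests of $k-r$ individuals and at most $jr$ further tests.
There are at most $\binom n{k-r}(\eul m/r)^{jr}$ such outcomes, and each accounts for at most $\Lambda$ successful sets $S$.
Moreover, $\binom n{k-r}\leq(2k/n)^r\binom nk$.
\end{proof}

The core of the paper is the following Poisson bound on the lower tail of $R_j$.

\begin{proposition}\label{prop_tail}
Assume \eqref{eqass} and fix $j\in\{0,1\}$ and $0<\beta<1$.
Every design with at most $m$ tests satisfies
\begin{equation}\label{eqtail}
\pr[R_j\leq\beta\lambda_j]\leq\exp\big(-(h(\beta)-o(1))\lambda_j\big).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm_main} and~\ref{thm_list}, upper bounds on $\cP$]
The first phase is \eqref{eqcount}.
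In all other cases $\mad\leq m\leq(1-\eps)\minf$.
Hence $\minf=k\ln k/\ln^22$ and $kq\geq k^\eps$, and \eqref{eqass} holds.
Proposition~\ref{prop_tail} and Fact~\ref{fact_count} with $r=\lceil\alpha\lambda_j\rceil$ show that for fixed $0<\alpha<1$ and both values of $j$,
\begin{equation}\label{eqconv}
\cP(m,\Lambda)\leq\exp\big(-(h(\alpha)-o(1))\lambda_j\big)+\Lambda\big(O(1)/\rho_j\big)^{\lceil\alpha\lambda_j\rceil}.
\end{equation}
If $\rho_j\to\infty$ and $\Lambda=\rho_j^{\beta\lambda_j}$ with $0\leq\beta<\alpha$, then the last term is $\exp(-\omega(\lambda_j))$.
Now let $\alpha\downarrow\beta$ and note that $h(0)=1$.
\end{proof}

We prove Proposition~\ref{prop_tail} in three steps.
The first one bounds the degrees.
Let $p=k/\lceil kL^3\rceil\sim L^{-3}$.
Call a design with $N$ individuals and at most $m$ tests {\em trim} if $(1-2L^{-3/2})k\leq Np\leq k$, every test has between $2$ and $L^2/p$ members, and every individual is in at most $L^5$ tests.

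\begin{proposition}\label{prop_trim}
It suffices to prove \eqref{eqtail} for trim designs and a $p$-random set of infected individuals.
\end{proposition}

So consider a trim design and a $p$-random $S$.
Balls of bounded radius have size $L^{O(1)}$.
For a test $a$ let
\begin{equation*}
\pi_a=1-(1-p)^{|\partial a|-1}\geq p,\qquad w_a=-\ln\pi_a,\qquad c_a=p(|\partial a|-1)\frac{1-\pi_a}{\pi_a},
\end{equation*}
and let $w(A)=\sum_{a\in A}w_a$.
For $A\subset\partial x$ let $\cH_x(A)$ be the event that no test of $A$ is private to $x$.
Thus, $\cD_x=\cH_x(\partial x)$ is the event that $x$ is disguised.
These events do not depend on the status of $x$, and Harris' inequality gives
\begin{equation}\label{eqharris}
\pr[\cH_x(A\cup A')]\geq\pr[\cH_x(A)]\,\eul^{-w(A')}.
\end{equation}
Let
\begin{equation*}
t=L^{1/100},\qquad\cB=\{x:\pr[\cD_x]\geq q\eul^t\}.
\end{equation*}
The case that $\cB$ is large will be easy.
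The second step shows that otherwise most tests of most individuals are almost disjoint and have the optimal size.

\begin{proposition}\label{prop_core}
Suppose that $|\cB|<N/L^2$.
Then there is a set $\cG$ of `good' individuals, disjoint from $\cB$, such that
\begin{equation}\label{eqgood}
\sum_{x\in\cG}\eul^{-w(\partial x)}\geq(1-o(1))Nq,
\end{equation}
and every $x\in\cG$ has a `core' $C_x\subset\partial x$ with the following properties.
\begin{description}
\item[C1] $|C_x|\sim L/\ln2$, and $|\pi_a-1/2|\leq1/t$ for all $a\in C_x$.
\item[C2] Every individual $z\neq x$ is in $O(\ln L)$ tests of $C_x$.
\item[C3] For every $a\in C_x$ we have $\sum_{b\in C_x\setminus\{a\}}p|\partial a\cap\partial b\setminus\{x\}|=O(1/t)$.
\item[C4] Any two distinct tests $a,b\in\bigcup_{y\in\cG}C_y$ satisfy $p|\partial a\cap\partial b|\leq1/10$.
\item[C5] $\sum_{b\in\partial x\setminus C_x}c_b\leq t^5$.
\end{description}
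\end{proposition}

For $x\in\cG$ let $\cF_x$ be the event that $x$ is infected and has at most $j$ private tests, while every other good individual within distance four of $x$ has at least two private tests.
The third step shows that the correlation bound \eqref{eqharris} survives this isolation requirement.

\begin{proposition}\label{prop_plant}
For all $x\in\cG$ we have $\pr[\cF_x]\geq(1-o(1))\,p\,(L/\ln2)^j\eul^{-w(\partial x)}$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop_tail}]
We work in the setting of Proposition~\ref{prop_trim}.
If $|\cB|\geq N/L^2$, greedily choose $NL^{-O(1)}$ members $x$ of $\cB$ at pairwise distance greater than four.
The events $\{x\in S\}\cap\cD_x$ are independent, and the expected number that occur is at least $kq\eul^tL^{-O(1)}=\omega(\lambda_1)$.
As $R_1\geq R_0$, the Chernoff bound yields $\pr[R_j\leq\lambda_1]\leq\exp(-\omega(\lambda_1))$.

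Now suppose that $|\cB|<N/L^2$ and let $R$ be the number of events $\cF_x$ that occur.
For distinct $x,y\in\cG$ within distance four the events $\cF_x,\cF_y$ are disjoint.
Hence $R_j\geq R$.
By \eqref{eqgood} and Proposition~\ref{prop_plant} we have $\Erw R\geq(1-o(1))\lambda_j$.
Furthermore, by \eqref{eqharris} a good $x$ has at most one private test with probability at most
\begin{equation*}
\sum_{a\in\partial x}\pr[\cH_x(\partial x\setminus\{a\})]\leq L^5q\eul^t/p\leq q^{0.9}.
\end{equation*}
This event only depends on the individuals within distance two of $x$.
Therefore $\pr[\cF_x]\leq q^{0.9}$, and $\pr[\cF_x\cap\cF_y]\leq q^{1.8}$ for all $x\neq y$.

Let $J_x$ be the indicator of $\cF_x$ times an independent Bernoulli variable with mean $1-\beta$.
Apply Lemma~\ref{lem_suen} to the graph that joins good individuals within distance $12$.
Then $\delta\leq L^{O(1)}q^{0.9}=o(1)$, and the sum over the edges is at most $NL^{O(1)}q^{1.8}=o(\lambda_0)$.
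Consequently,
\begin{equation*}
\Erw[\beta^R]=\pr\Big[\sum_xJ_x=0\Big]\leq\exp\big(-(1-\beta-o(1))\lambda_j\big).
\end{equation*}
Since $\pr[R\leq\beta\lambda_j]\leq\beta^{-\beta\lambda_j}\Erw[\beta^R]$, we obtain \eqref{eqtail}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_trim}}
Let $n'=\lceil kL^3\rceil\leq n$.
We can draw $S$ by first drawing $n'$ individuals and then $k$ of these.
Conditioning on the first draw, we may assume that there are only $n'$ individuals.
By \eqref{eqprior} we may then replace $S$ by a $p$-random set at the cost of a factor of two.

To {\em query} an individual means to reveal its status, to delete it and, if it is infected, to delete all of its tests.
Given the answers to any adaptive sequence of queries, the remaining individuals are still infected independently with probability $p$.
Moreover, a set that is $j$-redundant in the remaining design is $j$-redundant in the original one, because each deleted test contains an infected individual outside the set.

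Call a test large if it has more than $L^2/p$ remaining members.
While there are large tests, query an individual that lies in the greatest number of them.
If $u$ large tests are left, this number is at least $\max\{1,uL^2/k\}$.
Hence, after $\lceil kL^{-2}\ln(mL^2/k)\rceil$ positive answers at most $k/L^2$ large tests are left, and after $O(kL^{-2}\ln L)$ positive answers none are.
By the Chernoff bound this takes at most $n'L^{-3/2}$ queries, except with probability $\exp(-\Omega(kL^{-3/2}))=\exp(-\omega(\lambda_1))$.

At most $mL^2/p=O(n'L^3)$ edges remain.
Query the $O(n'L^{-2})$ individuals of degree greater than $L^5$.
Next, while some test has exactly one member, query that member.
This takes at most $m=O(n'L^{-2})$ queries.
After discarding the empty tests we are left with a trim design.\qed

\subsection{Proof of Proposition~\ref{prop_core}}
Since $p(|\partial a|-1)\leq-\ln(1-\pi_a)$ and $w_a\leq\ln(1/p)$, \eqref{eqphi} implies
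\begin{equation}\label{eqw1}
p\sum_xw(\partial x)=\sum_ap|\partial a|w_a\leq\sum_a\varphi(\pi_a)+o(k)\leq kL+o(k)=Np(L+o(1)).
\end{equation}
On the other hand, \eqref{eqharris} and $|\cB|<N/L^2$ give
\begin{equation}\label{eqw2}
\sum_xw(\partial x)\geq-\sum_x\ln\pr[\cD_x]\geq N(L-t-o(1)).
\end{equation}
Thus, all of these inequalities are nearly tight.
For $A\subset\partial x$ let $g_x(A)=w(A)+\ln\pr[\cH_x(A)]$.
By \eqref{eqharris} this function is non-negative and increasing in $A$.
Comparing \eqref{eqw1} and \eqref{eqw2}, we find
\begin{equation}\label{eqgap}
\sum_xg_x(\partial x)=O(Nt),\qquad\sum_a\big(\ln^22-\varphi(\pi_a)\big)=O(kt).
\end{equation}
Call a test {\em even} if $|\pi_a-1/2|\leq1/t$.
An even test satisfies $w_a=\ln2+O(1/t)$ and $p|\partial a|\leq1$.
By \eqref{eqphi} and \eqref{eqgap} only $O(kt^3)$ tests fail to be even.

Let $E_x$ be the set of even tests of $x$, and let $A_x$ minimise $g_x(A)-w(A)/t$ over all $A\subset E_x$.
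Comparing $A_x$ with $E_x$ shows that $w(E_x\setminus A_x)\leq tg_x(\partial x)$.
Hence,
\begin{equation}\label{eqlost}
\sum_x|E_x\setminus A_x|=O(Nt^2).
\end{equation}
Comparing $A_x$ with its subsets and using \eqref{eqharris}, we obtain
\begin{equation}\label{eqratio}
\eul^{(1-1/t)w(A')}\leq\frac{\pr[\cH_x(A_x\setminus A')]}{\pr[\cH_x(A_x)]}\leq\eul^{w(A')}\qquad\text{for all }A'\subset A_x.
\end{equation}

\begin{lemma}\label{lem_overlap}
For every $x$, properties {\bf C2} and {\bf C3} hold with $A_x$ in place of $C_x$.
\end{lemma}
\begin{proof}
For $z\neq x$ we have $\pr[\cH_x(A_x)]\geq p\,\pr[\cH_x(A_x\setminus\partial z)]$.
Thus, \eqref{eqratio} yields $w(A_x\cap\partial z)=O(\ln L)$, which is {\bf C2}.

For $U\subset A_x$ let $f(U)\pr[\cH_x(A_x)]$ be the probability that $U$ is precisely the set of tests in $A_x$ that are private to $x$.
The ratio in \eqref{eqratio} equals $\sum_{U\subset A'}f(U)$, and it is $2^{|A'|}+O(1/t)$ for $|A'|\leq2$.
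So inclusion--exclusion gives
\begin{equation}\label{eqf}
f(\{a\})=1+O(1/t),\qquad f(\{a,b\})=1+O(1/t).
\end{equation}
Fix $a\in A_x$ and let $U^*$ be the set of tests in $A_x$ that contain no member of $S\setminus\partial a$.
This set is independent of $S\cap\partial a$.
It is distributed as the set of private tests given that $a$ is private, and so $\pr[U^*=U]=f(U)\pr[\cH_x(A_x)]/(1-\pi_a)$ whenever $a\in U$.
The event $\cH_x(A_x)$ occurs if $U^*=\{a\}$ and $S$ meets $\partial a\setminus\{x\}$.
It also occurs if $U^*=\{a,b\}$ and $S$ meets $\partial a\cap\partial b\setminus\{x\}$.
These cases are disjoint, whence
\begin{equation*}
1-\pi_a\geq f(\{a\})\pi_a+\sum_{b\in A_x\setminus\{a\}}f(\{a,b\})\cdot\frac p2|\partial a\cap\partial b\setminus\{x\}|.
\end{equation*}
Since $\pi_a=1/2+O(1/t)$, {\bf C3} follows from \eqref{eqf}.
\end{proof}

Call two distinct even tests {\em twins} if they have more than $1/(10p)$ common members, and fix a maximal family of disjoint pairs of twins.
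By Lemma~\ref{lem_overlap} no set $A_x$ contains a pair of twins.
So each pair of the family contributes at least $1/(10p)$ to \eqref{eqlost}, and there are $O(kt^2)$ pairs.
Obtain $C_x$ from $A_x$ by removing all tests that occur in these pairs.
Then {\bf C2}--{\bf C4} hold.

Let $e_x=\sum_{b\in\partial x\setminus C_x}(c_b+w_b)$.
With $u=p(|\partial b|-1)$, every test $b$ satisfies
\begin{equation*}
p|\partial b|(c_b+w_b)\leq2u^2/(\eul^u-1)+2\ln^22=O(1).
\end{equation*}
Thus, each of the $O(kt^3)$ tests that are paired or not even contributes $O(1/p)$ to $\sum_xe_x$.
Together with \eqref{eqlost} this gives $\sum_xe_x=O(Nt^3)$.
Now let
\begin{equation*}
\cG=\{x\notin\cB:\ w(\partial x)\leq L+t^5,\ e_x\leq t^5\}.
\end{equation*}
Every $x\notin\cB$ has $w(\partial x)\geq L-t$.
So good individuals have $w(C_x)=L+O(t^5)$, and {\bf C1} and {\bf C5} hold.
Moreover, \eqref{eqw1} implies $\sum_{x\notin\cB}(w(\partial x)-L+t)=O(Nt)$.
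Hence, by Markov's inequality only $O(N/t^2)$ individuals fail to be good.
Using \eqref{eqw1} once more, we get
\begin{equation*}
\sum_{x\in\cG}(w(\partial x)-L)\leq o(N)+\sum_{x\notin\cG}(L-w(\partial x))\leq o(N)+L|\cB|+t\cdot O(N/t^2)=o(N).
\end{equation*}
Thus, \eqref{eqgood} follows from Jensen's inequality.\qed

\subsection{Proof of Proposition~\ref{prop_plant}}
Fix $x\in\cG$.
If $j=0$, let $W=\{x\}$ and $A=\partial x$.
If $j=1$, pick a test $a_0\in C_x$ and let $W=\partial a_0$ and $A=\partial x\setminus\{a_0\}$.
We are going to keep $W\setminus\{x\}$ healthy and to plant an infected individual in each test of $A$.
For $b\in A$ let $\pi'_b=1-(1-p)^{|\partial b\setminus W|}$.
Then $\pi'_b\leq\pi_b$, and {\bf C1} implies $1-\pi'_b\leq3(1-\pi_b)$.

\begin{lemma}\label{lem_adm}
For $j=0$, and for all but $o(L)$ choices of $a_0$ if $j=1$, we have
\begin{equation}\label{eqadm}
\sum_{b\in A}(1-\pi'_b/\pi_b)=O(1/t).
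\end{equation}
\end{lemma}
\begin{proof}
For $j=0$ the sum vanishes.
For $j=1$,
\begin{equation*}
1-\frac{\pi'_b}{\pi_b}\leq\frac{1-\pi'_b}{\pi_b}\,p|\partial a_0\cap\partial b\setminus\{x\}|\leq3\,\frac{1-\pi_b}{\pi_b}\,p|\partial a_0\cap\partial b\setminus\{x\}|.
\end{equation*}
By {\bf C3} the tests $b\in C_x$ contribute $O(1/t)$.
For $b\notin C_x$ the sum of the right hand side over all $a_0\in C_x$ is $O(c_b\ln L)$ by {\bf C2}.
So by {\bf C5} the tests $b\notin C_x$ contribute more than $1/t$ for only $O(t^6\ln L)=o(L)$ choices of $a_0$.
\end{proof}

Assume \eqref{eqadm}.
Let $S_0$ be a $p$-random subset of $V\setminus W$, with law $P$.
For $b\in A$ let $Z_b$ be a $p$-random subset of $\partial b\setminus W$ conditioned on being non-empty.
All of these sets are independent.
Starting from $S_0$, go through the tests $b\in A$ and add $Z_b$ to the current set whenever that set misses $\partial b$.
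Let $S^*$ be the result.
It meets all tests of $A$.

Applied to a set with law $P$, the step for $b$ produces the law $P$ conditioned on meeting $\partial b$, which is pointwise at most $P/\pi'_b$.
Each step is a Markov kernel and therefore preserves pointwise inequalities between measures.
Hence, by induction,
\begin{equation}\label{eqdens}
P(\sigma)\geq\pr[S^*=\sigma]\prod_{b\in A}\pi'_b\qquad\text{for all }\sigma\subset V\setminus W.
\end{equation}

\begin{lemma}\label{lem_iso}
With probability $1-o(1)$ every $y\in\cG\setminus\{x\}$ within distance four of $x$ has at least two private tests with respect to the infected set $S^*\cup\{x\}$.
\end{lemma}
\begin{proof}
The set $Z_b$ is only added if $S_0$ misses $\partial b$.
So by \eqref{eqadm} and {\bf C5} the expected number of individuals added on behalf of tests outside $C_x$ is at most
\begin{equation*}
\sum_{b\in A\setminus C_x}(1-\pi'_b)\frac{p(|\partial b|-1)}{\pi'_b}\leq6t^5.
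\end{equation*}
With probability $1-o(1)$ there are at most $t^6$ of them.
By {\bf C2} they and $x$ then spoil only $O(t^6\ln L)=o(L)$ tests of any core $C_y$, $y\neq x$.
Let $\Xi$ be the number of tests $b\in C_y\setminus\partial x$ such that $\partial b\setminus\{y\}$ misses $S_0$ and all $Z_a$ with $a\in A\cap C_x$.
As there are only $L^{O(1)}$ choices of $y$, it suffices to prove that $\Xi=\Omega(L)$ with probability $1-O(L\eul^{-t})$.

For $a\in A\cap C_x$ and $b\in C_y\setminus\partial x$ let $u_{ab}=p|\partial a\cap\partial b\setminus\{x,y\}|$.
The set $Z_a$ meets $\partial b\setminus\{y\}$ with probability at most $u_{ab}/\pi'_a\leq3u_{ab}$, which is at most $3/10$ by {\bf C4}.
So $b$ counts towards $\Xi$ with probability at least $\frac13\exp(-6\sum_au_{ab})$.
By {\bf C1} and {\bf C3},
\begin{equation*}
p\sum_{z\neq x}|\partial z\cap C_x|^2=\sum_{a,a'\in C_x}p|\partial a\cap\partial a'\setminus\{x\}|=O(L),
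\end{equation*}
and likewise for $y$.
Hence, the Cauchy--Schwarz inequality gives
\begin{equation*}
\sum_{a,b}u_{ab}\leq p\sum_{z\neq x,y}|\partial z\cap C_x|\,|\partial z\cap C_y|=O(L).
\end{equation*}
Since $|C_y\setminus\partial x|=\Omega(L)$ by {\bf C1} and {\bf C2}, Jensen's inequality shows that $\Erw\Xi=\Omega(L)$.

Partition $\bigcup_{b\in C_y}\partial b$ into $O(L)$ parts of size at most $1/p$.
Then $\Xi$ is a function of $O(L)$ independent random sets, namely the traces of $S_0$ on the parts and the sets $Z_a$.
Each of them has more than $t$ elements with probability at most $3/\lceil t\rceil!\leq\eul^{-t}$.
Define $\Xi'\geq\Xi$ by replacing every such oversized set by the empty set.
Then $\pr[\Xi'\neq\Xi]=O(L\eul^{-t})$.
By {\bf C2} each set can change $\Xi'$ by $O(t\ln L)$.
So McDiarmid's inequality yields $\pr[\Xi'\leq\Erw\Xi/2]\leq2\exp(-\Omega(L/(t\ln L)^2))\leq\eul^{-t}$.
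\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_plant}]
By \eqref{eqadm}, \eqref{eqdens} and Lemma~\ref{lem_iso}, the probability that $\cF_x$ occurs and that the private tests of $x$ are precisely $\partial x\setminus A$ is at least
\begin{equation*}
(1-o(1))\,p(1-p)^{|W|-1}\prod_{b\in A}\pi_b=(1-o(1))\,p\,\eul^{-w(\partial x)}.
\end{equation*}
For $j=1$ we used that $(1-p)^{|W|-1}=1-\pi_{a_0}\sim\pi_{a_0}$.
In that case Lemma~\ref{lem_adm} and {\bf C1} provide $(1-o(1))L/\ln2$ choices of $a_0$, and these yield disjoint events.
\end{proof}

\section{The non-adaptive group testing algorithm}\label{sec_alg}

In this section we fix $0<\eps<1$ and assume that
\begin{equation}\label{eqass2}
n^{\Omega(1)}\leq k=o(n),\qquad(1+\eps)\mad\leq m=O(k\ln n).
\end{equation}
Thus $L\to\infty$ and $L=O(\ln n)$.
We also fix an arbitrary $0<\zeta\leq1/50$, a large integer $s=s(\eps)$ and a small $\eta=\eta(\eps,s,\zeta)>0$.
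An event holds {\em with overwhelming probability} (`\wop') if it fails with probability at most $\exp(-k^{1-o(1)})$.

\subsection{Spatial coupling}
Let $\ell=\lceil L^3\rceil$ and split the individuals equitably into compartments $V[1],\ldots,V[\ell]$.
Instead of the extra seed tests of~\cite{opt} we add compartments $V[\ell+1],\ldots,V[\ell+s]$, each with $\lceil k/\ell\rceil$ fictitious {\em dummy} individuals.
Indices are read modulo $\ell+s$.
Create compartments $F[1],\ldots,F[\ell+s]$ of $m'=\lfloor m/(\ell+s)\rfloor$ tests each, and let $\Delta=L/\ln2+O(1)$ be a multiple of $s$.
In the design $\G$ every $x\in V[i]$ sends $\Delta/s$ edges into each of $F[i],\ldots,F[i+s-1]$.
The endpoints are uniform and independent, so multiple edges may occur.

We regard all dummies as infected, and the algorithm marks their tests as positive.
Let $S^+$ consist of $S$ and the dummies.
From now on `infected', `positive' and `private' refer to $S^+$.
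The original individuals are called {\em real}.
A {\em candidate} is an individual all of whose tests are positive.

Let $d=\Delta k/(\ell m')=\ln2+O(1/L)$ and $\pi=1-\eul^{-d}=1/2+O(1/L)$.
As $\ell m'/k=L/\ln^22+o(1)$, \eqref{eqphi} and \eqref{eqass2} yield
\begin{equation}\label{eqpi}
\pi^\Delta=\exp(-\varphi(\pi)\ell m'/k)\sim q,\qquad n/k=O\big(\eul^{\Delta/(1+\eps)}\big).
\end{equation}
Call $S$ {\em balanced} if $\big||S\cap V[i]|-k/\ell\big|\leq2k/(\ell L^2)$ for $1\leq i\leq\ell$.
A uniformly random $k$-set is balanced \wop, and so is a $p^+$-random set, where $p^+=(1+L^{-2})k/n$.

\begin{fact}\label{fact_typ}
Fix a balanced $S$.
W.o.p., for all $i$ and all $0\leq\nu\leq s$, the fraction of tests in $F[i]$ with no infected individual from $V[i-s+1]\cup\cdots\cup V[i-s+\nu]$ is $\eul^{-d\nu/s}+O(L^{-2})$.
In particular, the fraction of positive tests is $\pi+O(L^{-2})$.
The same is true if we disregard up to three given individuals.
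\end{fact}
\begin{proof}
The infected individuals in question send $(1+O(L^{-2}))m'd\nu/s$ independent edges into $F[i]$.
This gives the mean, and McDiarmid's inequality gives concentration.
\end{proof}

For a set $T$ of individuals let $\Gamma(T)$ be the set of all $x$ that send at least $\eta\Delta$ edges to tests containing a member of $T\setminus\{x\}$.
Let $r_0=k\exp(-\sqrt L)$ and $r_1=k\exp(-\sqrt L/2)$.
Call $\G$ an {\em expander} if $|\Gamma(T)|\leq|T|/(2s)$ whenever $|T|\leq r_1$.

\begin{lemma}\label{lem_exp}
W.h.p.\ $\G$ is an expander.
\end{lemma}
\begin{proof}
Suppose that $T$ violates the condition.
Choose $R\subset\Gamma(T)$ of size $\lfloor|T|/(2s)\rfloor+1$, and let $U=R\cup T$ and $u=|U|\leq2r_1$.
At least $\eta\Delta|R|$ edges of $U$ end in tests that receive two or more edges from $U$.
So if we expose the edges of $U$ one by one, at least $\eta'\Delta u$ of them hit a test that was hit before, where $\eta'=\eta/(4s+2)$.
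Each edge does so with conditional probability at most $\Delta u/m'=O(\ell u/k)\leq\sqrt{u/k}$.
By \eqref{eqpi} there are at most $\binom{2n}u\leq(\eul^\Delta k/u)^u$ choices of $U$.
Hence, the failure probability is at most
\begin{equation*}
\sum_{1\leq u\leq2r_1}\Big((2\eul)^\Delta(u/k)^{\eta'\Delta/2-1}\Big)^u=o(1).\qedhere
\end{equation*}
\end{proof}

\subsection{The inference algorithm}
The algorithm maintains an estimate $T$ of $S^+$, which initially consists of the dummies.

\subsubsection{Phase 1: along the ring}
For $1\leq\nu\leq s$ let $u_\nu=2^{\nu/s-1}$ and $v_\nu=\ln(u_\nu/(u_\nu-1/2))$.
As $s\to\infty$,
\begin{equation*}
J=\frac1s\sum_{\nu=1}^su_\nu v_\nu\longrightarrow\frac1{\ln2}\int_{1/2}^1\ln\frac u{u-1/2}\,\mathrm du=1.
\end{equation*}
So we can choose $s$ and $\gamma>0$ such that $J-3\gamma>1/(1+\eps)$, and we require that $\eta v_1<\gamma$.
For $x\in V[i]$ let $\Psi_x(T)=\sum_\nu v_\nu W_{x,\nu}$, where $W_{x,\nu}$ counts the edges from $x$ to tests of $F[i+\nu-1]$ that contain no member of $T\cap(V[i-s+1]\cup\cdots\cup V[i-1])$.
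For $i=1,\ldots,\ell$ in turn, phase~1 adds to $T$ all candidates $x\in V[i]$ with $\Psi_x(T)\geq(J-2\gamma)\Delta$.
Let $T_1$ be the result.
Call the run {\em sound} if $\G$ is an expander and $|T_1\triangle S^+|\leq r_1$.

\begin{proposition}\label{prop_wave}
Fix a balanced $S$.
W.o.p.\ either $\G$ is not an expander or the run is sound.
\end{proposition}

\subsubsection{Phase 2: cleaning up}
Replace $T$ by the set $T'$ that consists of the dummies and of all candidates $x$ that send at least $2\eta\Delta$ edges to tests with no member of $T\setminus\{x\}$.
Do this $\lceil2\ln n\rceil$ times and let $T_2$ be the result.

To describe the effect, let $Y$ be the set of real infected individuals that send fewer than $4\eta\Delta$ edges to private tests.
Let $B_0$ be the set of healthy candidates in $\Gamma(Y)$, and let $M(T)=(T\triangle S^+)\setminus Y$.

\begin{lemma}\label{lem_clean}
If the run is sound and $|B_0|\leq r_1/2$, then $|M(T_2)|\leq2|B_0|$.
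\end{lemma}
\begin{proof}
A healthy $x\in T'$ sends at least $2\eta\Delta$ edges to tests that contain a member of $S^+\setminus T\subset Y\cup M(T)$.
Thus $x\in B_0\cup\Gamma(M(T))$.
An infected $x\notin Y\cup T'$ sends at least $2\eta\Delta$ edges to private tests that contain another member of $T$.
That member is healthy, and so $x\in\Gamma(M(T))$.
Hence, $|M(T)|\leq r_1$ implies $|M(T')|\leq|B_0|+|M(T)|/2\leq r_1$.
Iterating gives $|M(T_2)|<2|B_0|+1$.
\end{proof}

\subsubsection{Phase 3: two private tests}
Add to $T$ all candidates that send at least two edges to tests with no member of $T$, and return the real members of the resulting set.

Let $B\supset B_0$ be the set of real candidates $y$ that send at least two edges to tests containing a member of $Y\setminus\{y\}$.
The following is immediate from the definitions.

\begin{fact}\label{fact_three}
If $M(T)=\emptyset$, then phase~3 turns $T$ into a set that contains all infected individuals with at least two private tests, and whose healthy members lie in $B$.
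\end{fact}

If $\rho_1=o(1/\ln n)$, we use the {\tt DD} algorithm~\cite{ABJ} on $\G$ instead of phases 1--3.
It returns the real candidates that are the only candidate in one of their tests.
All of these are infected.

\subsubsection{The remaining uncertainty}
We count real individuals as follows.
\begin{itemize}
\item $X_0$ counts the candidates all of whose tests contain another candidate, and $I_0$ counts the infected ones among them.
\item $I_1$ counts the infected individuals with at most one private test, and $Z$ those with none.
\item $X_1$ counts the candidates that belong to a test of an individual counted by $I_1$.
\end{itemize}
For a fixed design these five variables and the set $B$ are increasing in $S$.
Moreover, $I_j\geq R_j$, where $R_j$ refers to the design without dummies.

\begin{proposition}\label{prop_mom}
Fix a balanced $S$.
Then $\Erw|Y|\leq kq^{1-\zeta}$, and the expected number of healthy candidates is $O(nq)$.
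If $k=\lceil n^\theta\rceil$ and $m\leq(1-\eps)\minf$, then in addition
\begin{equation*}
\Erw|B|\leq kq^{3/2},\qquad\Erw Z=O(\lambda_0),\qquad\Erw I_j\leq(1+o(1))\lambda_j,\qquad\Erw X_j\leq L^C\lambda_j(1+\rho_j)
\end{equation*}
for a constant $C$.
The last two bounds hold for $j=1$, and also for $j=0$ if $\rho_1=o(1/\ln n)$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop_wave}}
Call a real individual $x$ an {\em outlier} if it is infected and $\Psi_x(S^+)<(J-\gamma)\Delta$, or if it is a healthy candidate and $\Psi_x(S^+)\geq(J-3\gamma)\Delta$.

Fix $i$ and condition on the edges of the infected individuals in the $s-1$ preceding compartments.
We may assume that they obey Fact~\ref{fact_typ}.
For an infected $x\in V[i]$ the score is then a sum of $\Delta$ independent bounded terms, with total mean $(J+o(1))\Delta$.
So these individuals are outliers independently, each with probability $\eul^{-\Omega(L)}$.

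Next condition on the edges of all infected individuals, again assuming Fact~\ref{fact_typ}.
For a healthy $x\in V[i]$,
\begin{equation*}
\Erw\big[\eul^{\Psi_x(S^+)}\boldsymbol1\{x\text{ is a candidate}\}\big]=\prod_{\nu=1}^s\Big((u_\nu-\tfrac12)\eul^{v_\nu}+1-u_\nu+O(1/L)\Big)^{\Delta/s}=O(1).
\end{equation*}
By Markov's inequality and \eqref{eqpi}, the healthy individuals are outliers independently, each with probability $O(\eul^{-(J-3\gamma)\Delta})\leq\eul^{-\Omega(L)}k/n$.
Since $k\eul^{-\Omega(L)}=o(r_0)$ and $r_0=k^{1-o(1)}$, \wop\ every compartment has at most $r_0$ outliers.

Assume this and let $\G$ be an expander.
We claim that at most $2r_0$ members of each $V[i]$ are misclassified.
By induction, the set $M$ of misclassified individuals in the $s-1$ preceding compartments has size at most $2sr_0\leq r_1$.
So $|\Gamma(M)|\leq r_0$.
For $x\in V[i]\setminus\Gamma(M)$ we have $|\Psi_x(T)-\Psi_x(S^+)|\leq\eta v_1\Delta<\gamma\Delta$, and thus $x$ is classified correctly unless it is an outlier.
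The claim follows, and $2\ell r_0\leq r_1$.\qed

\subsection{Proof of Proposition~\ref{prop_mom}}
As $q\geq n^{-O(1)}$, we may neglect events of probability $n^{-\omega(1)}$.
These include the failure of Fact~\ref{fact_typ}.
By union bounds they also include the event that some test has more than $\ln n$ infected members, and the event that some individual sends $\eta\Delta$ or more edges to the tests of a single other individual.

Fix a real $x$ and expose the edges of the other infected individuals.
Call their tests {\em occupied}.
The edges of $x$ go to occupied tests independently, each with probability $\pi+O(L^{-2})$.
By \eqref{eqpi} all of them do with probability $(1+o(1))q$.
This bounds $\Erw Z$ and the expected number of healthy candidates.
All but exactly one do with probability $(1+o(1))\Delta q$.
The probability that $x$ has exactly one unoccupied test and sends several edges to it is $O(\Delta^2q/m')=o(q)$.
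Hence $\Erw I_1\leq(1+o(1))\lambda_1$.
Further, for small enough $\eta$, the probability that fewer than $6\eta\Delta$ edges of $x$ go to unoccupied tests is
\begin{equation}\label{eqweak}
O(q)\sum_{i<6\eta\Delta}\binom\Delta i\leq q^{1-\zeta}/2.
\end{equation}
This bounds $\Erw|Y|$.

From now on let $k=\lceil n^\theta\rceil$ and $m\leq(1-\eps)\minf$, so that $L=\Theta(\ln n)$ and $kq\geq k^\eps$.
The variable $X_1$ counts at most $I_1\Delta\ln n$ infected individuals.
Given the edges of all infected individuals, it counts each healthy one with probability $O(q\Delta^2I_1/m')$.
This yields the bound on $\Erw X_1$.

Turning to $B$, fix a real $y$.
Let $Y^y$ be the set of $z\in S\setminus\{y\}$ that send fewer than $5\eta\Delta$ edges to tests with no infected member outside $\{y,z\}$.
This set is independent of the edges of $y$, and barring a negligible event it contains $Y\setminus\{y\}$.
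Similarly, if $z,z'\in Y^y$ are distinct, then both send fewer than $6\eta\Delta$ edges to tests with no infected member outside $\{y,z,z'\}$.
Given the edges of the other infected individuals these two events are independent, and \eqref{eqweak} applies to each.
As $kq\geq1$, we get $\Erw|Y^y|^2=O(k^2q^{2-2\zeta})$.
So $y$ sends two edges to $\partial Y^y$ with probability at most $\Delta^2\,\Erw(\Delta|Y^y|/m')^2\leq L^{O(1)}q^{2-2\zeta}$.
If $y\in B$ is healthy, its other edges must go to positive tests, which contributes a further factor $O(q)$.
Since $n/k\leq q^{-1/\ln2}$ and $\zeta\leq1/50$,
\begin{equation*}
\Erw|B|\leq L^{O(1)}(k+nq)q^{2-2\zeta}\leq L^{O(1)}kq^{3-1/\ln2-2\zeta}\leq kq^{3/2}.
\end{equation*}

Finally, suppose that $\rho_1=o(1/L)$.
Fix $x\in S$ and define occupied tests as above.
Call an unoccupied test {\em blocked} if some healthy individual sends one edge to it and all other edges to occupied tests.
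This does not depend on the edges of $x$.
Given the occupied tests, the number of healthy individuals that block a test in $F[i]$ is a sum of independent indicators with mean $O(n\Delta q/\ell)=O(\rho_1m')$.
So \wop\ only an $o(1/L)$ fraction of each compartment is blocked.
Therefore, all tests of $x$ are occupied or blocked with probability $(\pi+o(1/L))^\Delta\sim q$.

If this event fails and $x$ still counts towards $I_0$, then some healthy candidate sends at least two edges to tests of $x$.
Given the edges of all infected individuals, this has probability $O(nq\Delta^4/m'^2)\leq L^{O(1)}/k=o(q)$.
Hence $\Erw I_0\leq(1+o(1))\lambda_0$.
Since $X_0-I_0$ is the number of healthy candidates, $\Erw X_0=O(nq)=O(\lambda_0\rho_0)$.\qed

\subsection{Proof of Theorem~\ref{thm_main}}\label{sec_main}
It remains to bound the success probability from below.

Suppose that $m\leq(1-\eps)\mad$.
Fix a small $\delta>0$ and let $\alpha=(1-\delta)m/\mad$.
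If $\alpha<\delta$, let $T=\emptyset$.
Otherwise apply the design and phase~1 to the first $\lfloor\alpha n\rfloor$ individuals, with $\lfloor\alpha k\rfloor$ in place of $k$, and let $T$ be the set of real members of $T_1$.
This instance satisfies \eqref{eqass2} with $\delta/2$ in place of $\eps$, and its infected set is balanced \whp\
By Lemma~\ref{lem_exp} and Proposition~\ref{prop_wave}, in both cases $|T\triangle S|\leq r=(1-\alpha+2\delta)k$ \whp\
Return $T\triangle U$ for a uniformly random set $U$ of size at most $r$.
This succeeds with probability at least $(1-o(1))(\eul n/r)^{-r}=2^{-(1-\alpha+2\delta+o(1))\mad}$.
Letting $\delta\to0$ settles the first phase.

Let $j=1$ in the second phase and $j=0$ in the third.
After decreasing $\eps$ if necessary, \eqref{eqass2} holds.
Since $\lambda_j=k^{1-\Omega(1)}$, events that hold \wop\ fail with probability $\exp(-\omega(\lambda_j))$.
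Write $\pr^+$ and $\Erw^+$ for probability and expectation over a $p^+$-random infected set, with the design held fixed.
Let $\delta=\delta(n)\to0$ sufficiently slowly.
Call $\G$ {\em fit} if it is an expander, every test has at most $n/k$ real members, and
\begin{equation}\label{eqfit}
\Erw^+I_j\leq(1+\delta)\lambda_j,\quad\Erw^+X_j\leq L^{C+1}\lambda_j(1+\rho_j),\quad\Erw^+Z\leq L^{1/4}\lambda_0,\quad\Erw^+|B|\leq kq^{1.4}.
\end{equation}
By Proposition~\ref{prop_mom} and Markov's inequality, the first bound in \eqref{eqfit} holds with probability at least $\delta/2$ and the others hold \whp\
The expected number of real members of a test is $(\ln2+o(1))n/k$, so the size condition holds \whp\ by the Chernoff bound.
With Lemma~\ref{lem_exp} we conclude that $\G$ is fit with probability at least $\delta/3=\exp(-o(\lambda_j))$.

Fix a fit design.
The variable $I_j$ is a sum of indicators of increasing events, each of probability at most $p^+=o(1)$.
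So Harris' inequality gives
\begin{equation}\label{eqlaplace}
\Erw^+[\alpha^{I_j}]\geq\exp\big(-(1-\alpha+o(1))\lambda_j\big)\qquad(0\leq\alpha<1),
\end{equation}
where for $\alpha=0$ the left hand side is $\pr^+[I_j=0]$.
Further, $y\notin B$ if no real member of a test of $y$ is infected.
Thus $\pr^+[y\notin B]\geq(1-p^+)^{\Delta n/k}=\eul^{-O(L)}$, and therefore $\ln\pr^+[y\notin B]\geq-O(L)\pr^+[y\in B]$.
Applying Harris' inequality again, we obtain
\begin{equation*}
\pr^+[I_j=0,\ B=\emptyset]\geq\exp\big(-(1+o(1))\lambda_j-O(Lkq^{1.4})\big)=\exp\big(-(1+o(1))\lambda_j\big).
\end{equation*}
This event is decreasing and $|S_{p^+}|\geq k$ \wop\
So by \eqref{eqprior} the same bound holds for a uniformly random $k$-set $S$.

Now average over $\G$ and use Proposition~\ref{prop_wave}.
With probability at least $\exp(-(1+o(1))\lambda_j)$ the run is sound, $I_j=0$ and $B=\emptyset$.
If $j=0$, then {\tt DD} returns $S$.
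If $j=1$, then Lemma~\ref{lem_clean} gives $M(T_2)=\emptyset$, and by Fact~\ref{fact_three} phase~3 returns $S$.\qed

\subsection{Proof of Theorem~\ref{thm_list}}
Here $\rho_j=n^{\Omega(1)}$.
For fixed $\alpha>0$ consider the decreasing event
\begin{equation*}
\cE_\alpha=\big\{I_j\leq\alpha\lambda_j,\ X_j\leq L^{C+2}\lambda_j\rho_j,\ Z\leq L^{1/2}\lambda_0,\ |B|\leq kq^{1.3}\big\}.
\end{equation*}

\begin{lemma}\label{lem_list}
The design and the test results determine a list of at most $\rho_j^{(\alpha+o(1))\lambda_j}$ sets that contains $S$ whenever the run is sound and $\cE_\alpha$ occurs.
\end{lemma}
\begin{proof}
A set of size at most $L^{C+2}\lambda_j\rho_j$ has at most $\rho_j^{(\alpha+o(1))\lambda_j}$ subsets of size at most $\alpha\lambda_j$.
For $j=0$ this proves the lemma, because $S$ consists of the output of {\tt DD} and $I_0$ of the other $X_0$ real candidates.

For $j=1$ we enumerate all possibilities for the following guesses, discarding those that violate the size bounds.
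First guess $M(T_2)$, which has at most $2kq^{1.3}$ elements by Lemma~\ref{lem_clean}.
Apply phase~3 to $T_2\triangle M(T_2)$, and guess and remove the at most $kq^{1.3}$ healthy members of the result.
By Fact~\ref{fact_three} we obtain a set $T\subset S^+$ that only misses individuals counted by $I_1$.
Next guess the $Z$ disguised members of $S$.
So far there are $n^{O(L^{1/2}\lambda_0)}=\rho_1^{o(\lambda_1)}$ possibilities.
Each remaining member of $S$ has a private test, and hence is a candidate in a test with no member of $T$.
Every such test contains an individual counted by $I_1$, so there are at most $X_1$ such candidates.
We finish by guessing at most $\alpha\lambda_1$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_list}]
Suppose that $\beta>1$.
Since $I_j\geq R_j$, Proposition~\ref{prop_tail} shows that $I_j\geq(1-o(1))\lambda_j$ \whp\
As $\Erw I_j\leq(1+o(1))\lambda_j$, it follows that $I_j\sim\lambda_j$ \whp\
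By Proposition~\ref{prop_mom} and Markov's inequality, $\cE_\alpha$ therefore occurs \whp\ for $1<\alpha<\beta$.
The run is sound \whp, so Lemma~\ref{lem_list} applies.

Now let $0<\alpha<\alpha'<\beta<1$ and fix a fit design.
Let $\mathbb Q$ be the probability measure with density proportional to $\alpha^{I_j}$ with respect to $\pr^+$.
By \eqref{eqprior} and Proposition~\ref{prop_tail}, $\pr^+[I_j\leq u\lambda_j]\leq\exp(-(h(u)-o(1))\lambda_j)$ for each fixed $0<u\leq1$.
Furthermore,
\begin{equation*}
h(u)-u\ln\alpha=1-\alpha+\alpha h(u/\alpha)>1-\alpha\qquad\text{for }u\neq\alpha.
\end{equation*}
Split the range of $I_j/\lambda_j$ into $[1,\infty)$ and finitely many short subintervals of $[0,1]$, and compare their contributions to $\Erw^+[\alpha^{I_j}]$ with \eqref{eqlaplace}.
This shows that $I_j=(\alpha+o(1))\lambda_j$ \whp\ under $\mathbb Q$.
Since the density is decreasing, Harris' inequality shows that the bounds \eqref{eqfit} remain valid under $\mathbb Q$.
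So by Markov's inequality $\cE_{\alpha'}$ occurs \whp\ under $\mathbb Q$.
Undoing the change of measure, we obtain
\begin{equation*}
\pr^+[\cE_{\alpha'}]\geq\alpha^{-(\alpha+o(1))\lambda_j}\,\Erw^+[\alpha^{I_j}]\geq\exp\big(-(h(\alpha)+o(1))\lambda_j\big).
\end{equation*}
As in Section~\ref{sec_main}, the same bound holds for the probability, over $\G$ and a uniformly random $k$-set, that the run is sound and $\cE_{\alpha'}$ occurs.
Apply Lemma~\ref{lem_list} and let $\alpha\uparrow\beta$.
\end{proof}

\section{Optimal adaptive group testing}\label{sec_ad}

As in~\cite{opt,Sca}, the later stages repair the errors of an approximate solution.
We use the following standard observation.

\begin{fact}\label{fact_comp}
Suppose that a set of individuals has at most $r$ infected members, and let each member join $D$ tests drawn independently and uniformly from $8rD$ new tests.
Then each healthy member fails to appear in a negative test with probability at most $8^{-D}$, because at most $rD$ tests are positive.
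\end{fact}

\begin{proof}[Proof of Corollary~\ref{cor_second}]
We have $\lambda_0=k^{1-m/\minf}$.
A scheme with at most $\lambda_0$ further tests yields a list of at most $2^{\lambda_0}$ sets after the first stage.
By \eqref{eqconv} with $j=0$ and $\alpha=1/2$ it succeeds with probability $o(1)$.

Conversely, use $\G$ as the first stage.
By Proposition~\ref{prop_mom} we have $|Y|\leq r=\lceil kq^{1-2\zeta}\rceil$ \whp\
Given this and the edges of the infected individuals, a healthy individual lies in $\Gamma(Y)$ with probability at most $2^\Delta(\Delta r/m')^{\eta\Delta}=\exp(-\Omega(L^2))=o(1/n)$.
So $B_0=\emptyset$ \whp, and Lemma~\ref{lem_clean} gives $S^+\setminus Y\subset T_2\subset S^+$.
Apply Fact~\ref{fact_comp} with $D=\lceil\ln n\rceil$ to the individuals outside $T_2$.
This finds $S$ \whp\ with $O(kq^{1-2\zeta}\ln n)$ tests, and $\zeta$ can be arbitrarily small.
\end{proof}

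Let $K=\min\{n/k,\ln n\}\to\infty$, so that $\mtwo=\max\{\mad,k\ln K/\ln^22\}$.

\begin{proposition}\label{prop_two}
Fix $0<\eps<1$, let $n^{\Omega(1)}\leq k=o(n)$ and let $m=\lfloor(1-\eps)k\ln K/\ln^22\rfloor$.
Every two-stage scheme with at most $m$ tests in each stage finds $S$ with probability $o(1)$.
\end{proposition}
\begin{proof}
Draw $S=S_1\cup S_2$ by first drawing a set $S_1$ of size $k_1=\lceil(1-\eps/2)k\rceil$ and then the rest.
Let $L_1=m\ln^22/k_1$ and $q_1=\eul^{-L_1}\geq K^{\eps/2-1}$.
The parameters $k_1,L_1,q_1$ satisfy \eqref{eqass}.
So Proposition~\ref{prop_tail}, applied to the first stage, shows that $R_0(S_1)\geq r=\lceil k_1q_1/2\rceil$ \whp\

Let $W=\{x\notin S_1:\partial x\subset\partial S_1\}$ and $n'=\lfloor nq_1/30\rfloor$.
A set $S_1$ with $R_0(S_1)\geq r$ and $|W|<n'$ can be specified by $k_1-r$ individuals that have the same neighbourhood as $S_1$, and $r$ of the fewer than $n'+r$ other individuals whose tests lie in this neighbourhood.
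The probability of such a set is at most
\begin{equation*}
\Big(\frac{2k_1}n\Big)^r\binom{n'+r}r\leq\Big(\frac{4\eul}{30}+o(1)\Big)^r=o(1).
\end{equation*}
Hence $|W|\geq n'$ \whp\
Let $W'$ consist of the first $n'$ elements of $W$.

Reveal $S_1$ and $S_2\setminus W'$.
This determines the results of the first stage and thus the design of the second.
Given this information, $S_2\cap W'$ is a uniformly random subset of $W'$ of a known size $k'$.
W.h.p.\ $k'=\Theta(kq_1)$, and so $n^{\Omega(1)}\leq k'\leq n'/2$.
The second stage is a non-adaptive design that has to find this subset.
But
\begin{equation*}
\min\{n',k'\ln k'\}=\Omega(kq_1K)=\Omega(kK^{\eps/2})=\omega(m).
\end{equation*}
By Theorem~\ref{thm_BPS} it succeeds with probability $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_two}]
The lower bound follows from \eqref{eqcount} and Proposition~\ref{prop_two}.

For the upper bounds the first stage is $\G$, with $m=\lceil(1+\eps/2)\mtwo\rceil$ for two stages and $m=\lceil(1+\eps/2)\mad\rceil$ for three.
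Since $k=o(\mad)$, it suffices to finish with $O(k)$ further tests \whp; we abort if this budget is exceeded.
Let $\zeta=\eps/50$ and $r=\lceil kq^{1-2\zeta}\rceil$.
W.h.p.\ the run is sound and $|Y|\leq r\leq r_1$.
Then $|B_0|\leq|\Gamma(Y)|\leq r/2$, and Lemma~\ref{lem_clean} gives $|T_2\triangle S^+|\leq2r$.

For two stages we have $q\leq K^{-1-\eps/2}$.
If $K=n/k$, then by Proposition~\ref{prop_mom} there are $O(k)$ candidates \whp, and we test the real ones individually.
If $K=\ln n$, then $r=o(k/\ln n)$.
We test the real members of $T_2$ individually and apply Fact~\ref{fact_comp} with $D=\lceil\ln n\rceil$ to all other individuals.
In both cases $O(k)$ tests determine $S$ \whp\

For three stages we have $q\leq(k/n)^{\ln2}$, and thus $r\ln(n/k)=o(k)$.
In the second stage apply Fact~\ref{fact_comp} with $D=\lceil\ln(n/k)\rceil$ to the individuals outside $T_2$.
This takes $o(k)$ tests, and \whp\ all but $o(k)$ of these individuals appear in a negative test.
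In the third stage test the remaining ones and the real members of $T_2$ individually.
\end{proof}

\end{document}
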